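# Whitham hierarchies and contact terms for all simple gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Whitham deformation of the Seiberg–Witten solution of pure $\mathcal N=2$ Yang–Mills theory for every simple gauge group and every polynomial Casimir, to all orders in the slow times. It comes from a boundary value problem for a flow of hydrodynamic type. The prepotential is duality covariant and its classical limit is exactly linear in the times, so its derivatives give the contact terms of the twisted theory with no subtraction. We write the contact terms as periods, exceptional groups included. We also prove that these flows produce every deformation allowed by duality and regularity, and that the deformed instanton expansion has a nonzero radius of convergence for all values of the times.

## 1. Introduction

The low energy dynamics of $\mathcal N=2$ Yang–Mills theory [1] is governed by a periodic Toda chain [2,3], and its prepotential can be extended to a function of the slow times of a Whitham hierarchy [2,4]. These times acquire a physical meaning in the twisted theory. There, products of observables develop contact terms [5,6,7], which should be derivatives of a prepotential with respect to sources for the Casimirs [7].

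For $SU(N)$, the second derivatives in the slow times were computed in [8] and compared with the contact terms in [9,10,11]. The outcome, as presented by Mariño [10], is that the contact terms are second derivatives of a "reduced" prepotential. This statement is restricted to $SU(N)$ and to a special basis of Casimirs. It also requires a subtraction by hand, because the classical limit of the prepotential of [8] is not linear in the times. Removing these three restrictions was left open in [10].

Part of the problem has since been solved. Takasaki extended the construction of [8] to the classical groups [11]. For $SU(N)$, the contact terms were written as periods [12] and derived from instanton counting [13]. The most complete result is due to Marshakov and Nekrasov [14], who solved the $U(N)$ theory deformed by single-trace operators, to all orders and with the right classical limit. Their method relies on sums over partitions and on a hyperelliptic curve.

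For a general group, Losev, Nekrasov and Shatashvili [7] proposed a theta function formula for the pair contact terms and a Hamilton–Jacobi scheme for the higher ones. They found a full set of Hamiltonians only in rank one. To our knowledge, the deformation by higher Casimirs has not been constructed for a general group.

In this paper we construct it for every simple group and every Casimir $f$, single-trace or not. The idea is to impose the conditions at the two punctures of the Seiberg–Witten curve at the two ends of a flow generated by $f$. This gives the contact terms of all orders, and the Hamiltonians sought in [7].

Section 2 describes the undeformed solution and the constraints on its deformations. In section 3 we construct the prepotential and compute the contact terms. In section 4 we show that the constraints have no other solutions. Section 5 treats the instanton expansion, and section 6 contains our conclusions.

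## 2. Contact terms in twisted $\mathcal N=2$ Yang–Mills theory

### 2.1. The Seiberg–Witten solution for a general group

Let $G$ be simple, with rank $r$ and dual Coxeter number $h$, and put $q=\Lambda^{2h}$. We use the solution of [3], in the form reviewed in [15]. It involves a simply-laced algebra with a diagram automorphism $\nu$ of order $\ell$. If $G$ is simply-laced, this is the algebra of $G$ and $\ell=1$. For $G=B_r,\,C_r,\,F_4,\,G_2$ it is $A_{2r-1},\,D_{r+1},\,E_6,\,D_4$, with $\ell=2,2,2,3$.

Let $V$ be the Cartan subalgebra of the simply-laced algebra, $n$ its dimension and $\widetilde W$ its Weyl group. The roots have length squared two for the invariant form $(\cdot,\cdot)$. The fixed space $\mathfrak h=V^\nu$ is the Cartan subalgebra of $G$, and the walls of $\widetilde W$ cut out on it the walls of $G$.

We choose basic invariants $p=(p_1,\dots,p_n)$ of $\widetilde W$, of degrees $d_i$, which are eigenvectors of $\nu$. Thus $p(\nu x)=\nu p(x)$ for a diagonal action of $\nu$ on $\mathbf C^n$. The $\nu$-invariant ones, $p_1,\dots,p_r$, restrict to basic Casimirs of $G$. A *Casimir* will be any polynomial in $p_1,\dots,p_r$, regarded as a function on $V$. We write $\partial_i=\partial/\partial p_i$ and sum over repeated indices.

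The curve and its $V$-valued differential are

$$
p(x)=P^0(z)\equiv u+z\,e_++\frac qz\,e_-,\qquad dS_{SW}=x\,\frac{dz}{z}. \tag{2.1}
$$

Here $u=(u_1,\dots,u_r,0,\dots,0)$, and $e_\pm$ is the coordinate vector of degree $h$ on which $\nu$ acts by $e^{\pm2\pi i/\ell}$. For $SU(N)$, each component of $x$ solves the usual Toda curve.

Over the sphere with coordinate $w=z^\ell$, the branches of $x$ are related by elements of $\widetilde W\rtimes\langle\nu\rangle$. This defines a local system $\mathcal V$ with fibre $V$. Let $\Delta(p)$ be the discriminant of $\widetilde W$, which has degree $\ell rh$. We need two standard facts.

(a) One has $\Delta(e_\pm)\neq0$. The monodromies at $w=0,\infty$ are (twisted) Coxeter elements, and they fix no nonzero vector of $V$ [16].

(b) The function $\Delta(P^0)$ has $2r$ zeros in $w\in\mathbf C^*$, and they are simple for generic $(u,q)$. The monodromy around each of these branch points is then a reflection.

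For simply-laced groups, $C_r$ and $G_2$, simplicity holds because $\Delta$ is reduced and $(u,z,q)\mapsto P^0$ is a submersion. For $B_r$ and $F_4$, it holds because the discriminants of $X^{2r}+cX+u$ and $X^3+Y^4+u'X+cY+u$ generically have simple roots in $c=z+q/z$. We denote by $\mathcal D$ the hypersurface in $\{q\ne0\}$ where branch points collide.

The periods live in $H=H^1(\mathbf P^1,j_*\mathcal V)$, where $j_*$ denotes extension across the special points by local invariants. By (a) and (b) the Euler characteristic is $-2r$, so $\dim H=2r$. Classes in $H$ are represented by $V$-valued differentials of the second kind on the compactified curve which are *equivariant*, meaning that they transform like $x$.

A duality frame is a real symplectic basis of cycles. We write $a^I(\eta)$ and $a_{D,I}(\eta)$ for the periods of $\eta$ divided by $2\pi i$. The intersection form is normalized so that the bilinear relation reads

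$$
a^I(\eta)\,a_{D,I}(\eta')-a^I(\eta')\,a_{D,I}(\eta)=\frac1{2\pi i}\sum_{z_0\in\mathbf P^1}\operatorname{res}_{z=z_0}\,(d^{-1}\eta,\eta'), \tag{2.2}
$$

where $d^{-1}\eta$ is a local equivariant primitive. For $SU(N)$ this is the standard normalization.

We will use the following observation several times. Under a variation of a loop $P(z)$, the form

$$
\delta x\,\frac{dz}z=\delta P_i\,\partial_ix\,\frac{dz}{z} \tag{2.3}
$$

is holomorphic on the curve above a simple branch point $z_0$, because $\partial_ix=O((z-z_0)^{-1/2})$. It is also holomorphic above $z=\infty$ if $P=ze_++O(1)$ and $\delta P=O(1)$, because homogeneity and (a) give $\partial_ix=O(z^{(1-d_i)/h})$. The same holds at $z=0$.

In particular, the forms $\partial\,dS_{SW}/\partial u_k$ are $r$ independent holomorphic differentials. Riemann's relations then give $\det(\partial a/\partial u)\ne0$ off $\mathcal D$, and a prepotential $\mathcal F_{SW}$ whose coupling matrix $\tau$ has positive imaginary part.

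Suppose that $\Delta(u)\neq0$ and $q$ is small. A small circle $|z|=\epsilon$ then lifts to a closed curve on which $x$ stays close to a point of $\mathfrak h$. The *electric frame* is defined by

$$
a=\langle x\rangle\in\mathfrak h,\qquad \langle F\rangle\equiv\frac1{2\pi i}\oint_{|z|=\epsilon} F\,\frac{dz}z . \tag{2.4}
$$

For a Laurent polynomial, $\langle F\rangle$ is the constant term.

### 2.2. The structure of the contact terms

Following [7], we add $\sum_\alpha s_\alpha f_\alpha/2\pi i$ to the microscopic prepotential, where the $f_\alpha$ are Casimirs. The low energy prepotential becomes a formal series $\mathcal F(a,q;s)$, equal to $\mathcal F_{SW}$ at $s=0$. In the normalization of [10], the contact term of two surface observables is

$$
T(f_\alpha,f_\beta)=\pi i\,\frac{\partial^2\mathcal F}{\partial s_\alpha\partial s_\beta}\Big|_{s=0}. \tag{2.5}
$$

The higher derivatives are the multiple contact terms of [7].

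We now state the constraints of [5,6,7] to all orders in $s$. A frame is *regular* at a point of $\mathcal D$ if two conditions hold. Its $A$-cycles must lie over contours that avoid the branch points of that point, so that $a(u,q)$ extends holomorphically there. In addition, $\det(\partial a/\partial u)$ must not vanish there. The magnetic frame at a monopole point is the basic example.

A deformation is *admissible* if its coefficients are holomorphic off $\mathcal D\cup\{q=0\}$ in every frame, and the following conditions hold.

- **Duality.** With $a_D=\partial\mathcal F/\partial a$, the function $\mathcal F-\frac12a^Ia_{D,I}$ is invariant under changes of frame, including those produced by monodromy.
- **Regularity.** The coefficients of $\mathcal F-\mathcal F_{SW}$ are holomorphic at generic points of $\mathcal D$, in frames that are regular there.
- **Weak coupling.** In the electric frame, these coefficients are holomorphic at $q=0$.
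- **Homogeneity.** The $s_\alpha$ can be given dimensions for which $\mathcal F-\mathcal F_{SW}$ has dimension two.

The *classical limit* is the value of $2\pi i(\mathcal F-\mathcal F_{SW})$ at $q=0$ in the electric frame. All contact terms vanish semiclassically precisely when it equals $\sum s_\alpha f_\alpha(a)$.

Duality implies that $U_\alpha=2\pi i\,\partial\mathcal F/\partial s_\alpha$ is invariant. Differentiating at fixed $Ca_D+Da$, one recovers the transformation law used in [10]:

$$
T(f_\alpha,f_\beta)\to T(f_\alpha,f_\beta)+\frac i{4\pi}\,\frac{\partial U_\alpha}{\partial a^I}\big[(C\tau+D)^{-1}C\big]^{IJ}\frac{\partial U_\beta}{\partial a^J}. \tag{2.6}
$$

## 3. Whitham hierarchies and contact terms

### 3.1. Whitham flows and the Seiberg–Witten solution

Let $f$ be a formal series in $s$ with no constant term and with coefficients in $\mathbf C[p_1,\dots,p_r,q]$. The main case is $f=\sum s_\alpha f_\alpha$. Consider the flow

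$$
\partial_\sigma x=-z\partial_z\nabla f(x),\qquad 0\le\sigma\le1. \tag{3.1}
$$

This is the Hamiltonian flow of $\langle f\rangle$ for the Dubrovin–Novikov bracket [17] of the flat metric on $V$.

The flow is polynomial in the coordinates $p_i$. Indeed, by Solomon's theorem [18], every invariant polynomial one-form is a combination of the $dp_j$ with invariant polynomial coefficients. We can therefore write $(\nabla p_i,d\nabla f)=M_{ij}(p)\,dp_j$. In terms of $P=p(x)$, equation (3.1) becomes

$$
\partial_\sigma P_i=X_i(P)\equiv-M_{ij}(P)\,z\partial_zP_j. \tag{3.2}
$$

We impose the condition at $z=0$ at the beginning of the flow, and the condition at $z=\infty$ at its end:

$$
[P(z,0)]_{\le0}=u+\frac qz\,e_-,\qquad [P(z,1)]_{>0}=z\,e_+ . \tag{3.3}
$$

The subscripts select powers of $z$. This choice is suggested by the description of the two punctures as Whittaker states [15], between which we let $\langle f\rangle$ act.

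Equations (3.2) and (3.3) are equivalent to

$$
P(z,\sigma)=P^0(z)+\int_0^\sigma[X(P)]_{\le0}\,d\sigma'-\int_\sigma^1[X(P)]_{>0}\,d\sigma'. \tag{3.4}
$$

Since $X=O(s)$, iteration gives a unique formal solution. Its coefficients are polynomials in $u,q,\sigma,z$ and $z^{-1}$. The iteration preserves the property $P(e^{2\pi i/\ell}z)=\nu P(z)$.

We now solve $p(x)=P(z,\sigma)$ as a series around (2.1), and define

$$
dS=x(z,\sigma)\,\frac{dz}z . \tag{3.5}
$$

Each coefficient of $dS$ is an equivariant meromorphic form on the *undeformed* curve. Its poles lie above $0$, $\infty$ and the branch points.

None of these poles has a residue. At $0$ and $\infty$ a residue would be fixed by the monodromy, so it vanishes by (a). Near a branch point, truncate $P$ at any order and take $s$ small. The truncated loop has one simple branch point in a fixed small disc, and $dS$ is holomorphic on the double cover of that disc. Cauchy's theorem, expanded in $s$, shows that the residues vanish.

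Thus $dS$ defines a class in $H[[s]]$. By (3.1), $\partial_\sigma dS=-d\nabla f$ is exact, so this class does not depend on $\sigma$. From now on $a^I$ and $a_{D,I}$ denote its periods. The relation $a=a(u,q;s)$ can be inverted order by order in $s$.

As an example, take $f=\frac s2(x,x)$. Then $P(z,0)=u+e^sz\,e_++q\,e_-/z$, and the deformation amounts to $q\to qe^s$, as it should.

### 3.2. Derivatives of the prepotential

We have to show that the deformed periods derive from a prepotential. Let $\delta_1,\delta_2$ be any two of the derivatives $\partial/\partial u_k$, $\partial/\partial s_\alpha$, taken at fixed $z,\sigma,q$. Let $\dot f_j$ be the derivative of the polynomial $f$ through its explicit dependence on $s$. It vanishes if $\delta_j=\partial/\partial u_k$.

The derivatives of the periods are the periods of $\eta_j=\delta_jx\,dz/z$. We apply (2.2) to $\eta_1$ and $\eta_2$ at $\sigma=0$.

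The branch points do not contribute. For a truncated loop both forms are of the type (2.3), hence holomorphic on the local double cover, and we can again expand Cauchy's theorem in $s$. The point $z=0$ does not contribute either, because (3.3) fixes the polar part of $P(z,0)$ and both forms are holomorphic there. What remains is $\rho(0)$, where

$$
\rho(\sigma)=\operatorname{res}_{z=\infty}\,(d^{-1}\eta_1,\eta_2).
$$

The second condition in (3.3) gives $\rho(1)=0$ in the same way.

To compute $\partial_\sigma\rho$, we vary (3.1):

$$
\partial_\sigma\eta_j=-d\psi_j,\qquad \psi_j=f''\,\delta_jx+\nabla\dot f_j ,
$$

where $f''$ is the Hessian on $V$. By (a), the equivariant primitive at infinity is unique, so $\partial_\sigma d^{-1}\eta_1=-\psi_1$. Integrating by parts,

$$
\begin{aligned}
\partial_\sigma\rho&=\operatorname{res}_{\infty}\big[(\eta_1,\psi_2)-(\psi_1,\eta_2)\big]\\
&=\operatorname{res}_{\infty}\big[(\delta_1x,\nabla\dot f_2)-(\delta_2x,\nabla\dot f_1)\big]\frac{dz}z
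=\delta_2\langle\dot f_1\rangle-\delta_1\langle\dot f_2\rangle .
\end{aligned}\tag{3.6}
$$

The terms with $f''$ cancel because the Hessian is symmetric. In the last step we used $\operatorname{res}_\infty F\,dz/z=-\langle F\rangle$ for a Laurent polynomial $F$, and the symmetry of the explicit second derivatives of $f$ in $s$.

We now define

$$
U_\alpha=\int_0^1d\sigma\,\Big\langle\frac{\partial f}{\partial s_\alpha}\big(P(z,\sigma)\big)\Big\rangle . \tag{3.7}
$$

At each order in $s$ this is a polynomial in $u$ and $q$. Integrating (3.6) over $\sigma$ and using (2.2), we obtain, at fixed $q$,

$$
da^I\wedge da_{D,I}=\frac1{2\pi i}\,dU_\alpha\wedge ds_\alpha . \tag{3.8}
$$

Hence there is a unique $\mathcal F$, equal to $\mathcal F_{SW}$ at $s=0$, such that

$$
d\mathcal F=a_{D,I}\,da^I+\frac1{2\pi i}\,U_\alpha\,ds_\alpha . \tag{3.9}
$$

Let us check the constraints of section 2.2.

*Duality.* The differential of $\mathcal F-\frac12a^Ia_{D,I}$ is built from the symplectic pairing and from the $U_\alpha$. It is therefore independent of the frame, and so is the value of this function at $s=0$.

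*Regularity.* In a regular frame the $a^I$ are integrals over fixed contours on which every coefficient of $dS$ is holomorphic. The Jacobian at $s=0$ is invertible. Hence the coefficients of $u(a,q;s)$, and with them those of $U_\alpha$, are holomorphic.

*Weak coupling.* The same argument applies to the contour in (2.4) at $q=0$. Moreover, at $q=0$ the iteration of (3.4) gives $P=u+O(z)$, because $X$ contains a factor $z\partial_zP$. It follows that $p(a)=u$ and $U_\alpha=(\partial f/\partial s_\alpha)(a)$ there.

*Homogeneity.* If $f$ has dimension two, (3.1) and (3.3) are scale covariant, with $z$ of dimension $h$.

We have obtained our main result.

**Theorem 1.** *For every simple $G$ and every $f$ as above, the periods of (3.5) derive from a prepotential $\mathcal F_f$. It satisfies the RG equations $2\pi i\,\partial\mathcal F_f/\partial s_\alpha=U_\alpha$ to all orders in the times, and its classical limit is $f|_{q=0}$. If $f$ has dimension two, $\mathcal F_f$ is admissible.*

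For $f=\sum s_\alpha f_\alpha$, each Casimir $f_\alpha$ thus has its own slow time, and the contact terms of all orders vanish semiclassically. For the quadratic Casimir the RG equation is Matone's relation [19].

### 3.3. Commuting flows

The integral in (3.7) can be done when the flows commute. Choose the $p_i$ to be Saito's flat generators. They can be taken to be eigenvectors of $\nu$, which preserves the flat structure. For $SU(N)$ they are the combinations $\mathcal H_{k+1}$ of [8,10]. Their relevance to the undeformed ADE periods was noticed in [20].

Dubrovin showed [21] that, in these coordinates, the matrix $M$ of $f=p_k$ is a constant multiple of the operator of multiplication by $dp_k$ in a commutative associative algebra. Since $M$ represents $f''$ in the basis $\nabla p_i$, the Hessians of the $p_k$ commute. The corresponding flows (3.2) are the primary flows of the dispersionless hierarchy of [21].

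Take $f=\sum_{k\le r}s_kp_k$. The form $(\nabla p_i,d\nabla f)$ is closed, because $[p_i'',f'']=0$. It is therefore the differential of a polynomial in $p$, and $X_i$ is a total $z\partial_z$ derivative. Hence $\langle P\rangle=u$ for all $\sigma$, and

$$
2\pi i\,\frac{\partial\mathcal F}{\partial s_k}=u_k \tag{3.10}
$$

to all orders in the times. In [8,10] an equation of this form holds only when the higher times vanish.

By (3.8), the map $(u,s)\mapsto(a,a_D)$ is now a canonical transformation onto a formal neighbourhood of the Seiberg–Witten Lagrangian. Its inverse gives functions $u_k(a,a_D)$ which are duality invariant, independent of the times and in involution. Equation (3.10) is their Hamilton–Jacobi system. These are the Hamiltonians required in [7], now for any rank.

### 3.4. Contact terms

Let $f$ and $g$ be Casimirs, and deform by $sf$. Let $X=X(P^0)$ be the vector field (3.2) of $f$ on the undeformed loop, and put

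$$
\xi=\tfrac12\big([X]_{<0}-[X]_{>0}\big).
$$

By (3.4), the average of $P$ over $\sigma$ is $P^0+s\xi+O(s^2)$, up to a shift of $u$. The class of $dS$ does not depend on $\sigma$, so we may average it as well. We then differentiate (3.7) for $g$, adjusting $u$ so that $a$ stays fixed. The result is

$$
T(f,g)=\frac12\big\langle\xi_i\,\partial_ig\big\rangle-\frac12\,\frac{\partial\langle g\rangle}{\partial a^I}\;a^I\Big(\xi_i\,\partial_ix\,\frac{dz}z\Big). \tag{3.11}
$$

Everything on the right is evaluated on (2.1). This formula holds for all simple groups, all Casimirs and all frames. Its symmetry in $f$ and $g$ follows from (3.9).

For simply-laced $G$ and basic Casimirs, flat or not, it simplifies. Let $p_r$ be the Casimir of degree $h$, and take $f=p_k$, $g=p_l$. The polynomial $M_{ir}$ has degree $d_i+d_k-2-h<h$, so it does not involve $p_r$. Thus $\xi_i=\frac12M_{ir}(u)(z+q/z)$, and the first term of (3.11) vanishes. Since the $\partial_ix$ are dual to the $\nabla p_i$, we have $M_{ir}\,\partial_ix=\partial_r\nabla p_k$. Therefore

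$$
\xi_i\,\partial_ix\,\frac{dz}z=q\partial_q\Big(\nabla p_k\frac{dz}z\Big)+\frac12\,d\nabla p_k ,
$$

with $\partial_q$ taken at fixed $u$ and $z$. We finally find

$$
T(p_k,p_l)=-\frac12\,\frac{\partial u_l}{\partial a^I}\;q\frac{\partial}{\partial q}\,a^I\Big(\nabla p_k\,\frac{dz}z\Big). \tag{3.12}
$$

Period formulae of this kind were obtained for $SU(N)$ in [12], using hyperelliptic sigma functions. Equation (3.12) applies equally to $E_6$, $E_7$ and $E_8$.

## 4. Uniqueness

In this section we show that the prepotentials $\mathcal F_f$ exhaust the admissible deformations. We must first know that the regularity condition is not empty.

### 4.1. Regular frames

Let $\mathcal D_0$ be an irreducible component of $\mathcal D$. We will find regular frames on a nonempty open subset of it.

The component is defined by a weighted homogeneous polynomial not divisible by $q$. Its closure therefore meets $q=0$ in a hypersurface of the $u$-space. On this hypersurface we choose a point $u_*=p(x_*)$, where $x_*\in\mathfrak h$ lies on at most one wall of $G$.

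Take $u$ generic and close to $u_*$, and then $q$ very small. The circle $|z|=|q|^{1/2}$ gives a loop in the $w$-plane with monodromy $\nu$, which separates $r$ outer branch points from $r$ inner ones. The monodromy at infinity is a product of $\nu$ and the $r$ outer reflections. By (a) it fixes no nonzero vector of $\mathfrak h$. Hence the $r$ outer roots are linearly independent on $\mathfrak h$.

If an outer branch point tends to $z=0$ as $(u,q)\to(u_*,0)$, its root vanishes at $x_*$. All such roots are proportional on $\mathfrak h$, so there is at most one such branch point. The others stay near fixed nonzero values of $z$. The inner branch points behave in the same way in the variable $q/z$.

Now let $(u_0,q_0)\in\mathcal D_0$ be a smooth point of $\mathcal D$ close to $(u_*,0)$. By the above, the branch points collide there in groups with linearly independent roots, with the possible exception of one group of two.

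Let $B$ be a union of small discs around the branch points of $(u_0,q_0)$, and move to generic nearby moduli. A class in $H$ whose periods vanish on all cycles avoiding $B$ comes from $H^1_c(B,j_*\mathcal V)$. Consider a disc with $m$ branch points whose roots span $k$ dimensions. Its Euler characteristic is $n-m$, while $H^0_c=0$ and $\dim H^2_c=n-k$. It therefore contributes $m-k$ to $\dim H^1_c$.

The total is at most one, so the cycles avoiding $B$ span a subspace of codimension at most one. Such a subspace contains a real Lagrangian subspace, and we choose the $A$-cycles in it.

It remains to check that the matrix $A=\partial a/\partial u$ is invertible at $(u_0,q_0)$. Take a disc transverse to $\mathcal D$ at this point, with coordinate $\varepsilon$. The Gram matrix of the differentials $\partial\,dS_{SW}/\partial u_k$ is proportional to $A^t\,{\rm Im}\,\tau\,\bar A$. It is bounded below by a positive constant, as one sees by integrating only over a small region away from the branch points.

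On the other hand, ${\rm Im}\,\tau$ is positive and harmonic on the universal cover of the punctured disc. By Harnack's inequality it is $O(\log(1/|\varepsilon|))$ along a ray. Thus $|\det A|^2\ge c\,(\log(1/|\varepsilon|))^{-r}$ with $c>0$. Since $\det A$ is holomorphic, it cannot vanish at $\varepsilon=0$, and the frame is regular.

### 4.2. The general solution of the constraints

Suppose that two admissible deformations agree below order $m$ in $s$. Let $\varphi$ be the coefficient of a monomial of order $m$ in their difference. The first variation of a prepotential is duality invariant, so $\varphi$ is a single-valued holomorphic function of $(u,q)$ off $\mathcal D\cup\{q=0\}$.

By regularity, section 4.1 and the weak coupling condition, $\varphi$ extends across a nonempty open subset of each irreducible component of this hypersurface. Its negative Laurent coefficients then vanish along the whole connected smooth part of each component. By Hartogs' theorem $\varphi$ is entire, and by homogeneity it is a polynomial.

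Every such polynomial can be produced by changing $f$. By (3.7) and (3.9), adding $g\in\mathbf C[p_1,\dots,p_r,q]$ to the corresponding coefficient of $f$ has no effect below order $m$. At order $m$ it adds $\langle g(P^0)\rangle/2\pi i$ to that coefficient of $\mathcal F_f$. The map $g\mapsto\langle g(P^0)\rangle$ is $\mathbf C[q]$-linear, preserves degrees and is the identity modulo $q$. It is therefore a bijection onto $\mathbf C[u,q]$. Induction on $m$ gives the following.

**Theorem 2.** *Every admissible deformation equals $\mathcal F_f$ for exactly one series $f$ of dimension two. Its classical limit is $\sum s_\alpha f_\alpha$ if and only if $f-\sum s_\alpha f_\alpha$ is divisible by $q$.*

Since $q$ has dimension $2h$, the constraints fix the contact term of nonconstant homogeneous Casimirs $f_1,\dots,f_m$ completely whenever

$$
2+\sum_{j=1}^m(\deg f_j-2)<2h. \tag{4.1}
$$

Beyond this range one meets the polynomial ambiguities discussed in [7,14]. Theorem 2 identifies them with instanton corrections to the microscopic prepotential, and shows that there are no others.

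For simply-laced groups, (4.1) holds for every pair of basic Casimirs. For $SU(N)$, the theta function expression of [7,10] obeys the same constraints at second order, its regularity being a consequence of the Thomae formula. It therefore coincides with (3.12). For non-simply-laced groups (4.1) can fail already for pairs. In $G_2$, the contact term of the sextic Casimir with itself can be shifted by a multiple of $q$ times the quadratic Casimir.

Theorem 2 also explains the subtraction made in [10]. In the notation used there, the times $T_n$ of [8] correspond, to second order, to

$$
f=2N\sum_n\frac{T_n}{n}\,\mathcal H_{n+1}-N\sum_{m,n}T_mT_n\,\mathcal H_{m+1,n+1}.
$$

The reduced prepotential removes the second term from the microscopic action.

## 5. Instanton corrections

So far the times have been formal variables. We now take $f=\sum s_\alpha f_\alpha$ with finite $s$, and sum the series in the electric frame.

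Let $a\in\mathfrak h$ lie on no wall. Put $q=\kappa^2$, $z=\kappa\zeta$ and $x=a+y$, where $y=\sum_{k\ne0}y_k(\sigma)\zeta^k$. Write $p(a+y)=p(a)+Jy+Q(y)$, where $J$ is invertible and $Q$ is at least quadratic. For a series $g=\sum g_k(\sigma)\zeta^k$, define

$$
\mathsf Eg=\sum_{k>0}g_k(1)\zeta^k+\sum_{k<0}g_k(0)\zeta^k,\qquad
\mathsf Ig=\sum_{k>0}k\zeta^k\!\int_\sigma^1\!g_k+\sum_{k<0}|k|\zeta^k\!\int_0^\sigma\!g_k .
$$

The flow (3.1), together with the conditions (3.3) on the nonzero modes, becomes

$$
y=J^{-1}\big[\kappa(\zeta e_++\zeta^{-1}e_-)-\mathsf E\,Q(y)\big]+\mathsf I\,\nabla f(a+y). \tag{5.1}
$$

The factor $k$ in $\mathsf I$ can be controlled with weights depending on $\sigma$, as in proofs of the Cauchy–Kovalevskaya theorem. For $K>0$, let

$$
\|g\|=\sum_k\max_\sigma\lambda_k(\sigma)|g_k(\sigma)|,\qquad
\lambda_k=\begin{cases}e^{Kk(1+\sigma)},&k\ge0,\\ e^{K|k|(2-\sigma)},&k\le0.\end{cases}
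$$

Since $\lambda_{k+l}\le\lambda_k\lambda_l$, this is a Banach algebra norm. Each weight is largest at the endpoint where $\mathsf E$ evaluates, so $\|\mathsf E\|\le1$. For $k>0$ we have $k\int_\sigma^1e^{-Kk(\sigma'-\sigma)}d\sigma'\le1/K$, and similarly for $k<0$. Hence $\|\mathsf I\|\le1/K$.

Let $s$ range over any polydisc centred at the origin, and let $a$ range over a small neighbourhood. On the unit ball, the polynomial map $y\mapsto\nabla f(a+y)$ has a Lipschitz constant $L$ that does not depend on $K$. We make three choices in turn:

1. $K\ge4L$;
2. a radius $R\le1$ on which $J^{-1}Q$ has Lipschitz constant at most $1/4$;
3. $\kappa$ so small that the source term in (5.1) has norm at most $R/2$.

Since $\mathsf I$ annihilates constants, the right side of (5.1) is then a contraction of the ball of radius $R$. Its fixed point is holomorphic in $(a,s,\kappa)$, and in $\zeta$ on an annulus.

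The Taylor series in $s$ of $p(a+y)$ solves (3.4), with $u$ equal to its constant term at $\sigma=0$. By uniqueness it is the formal solution of section 3, and it has $\langle x\rangle=a$. The functions $U_\alpha$ are therefore holomorphic. They depend on $\kappa$ only through $q$, by the symmetry $(\kappa,\zeta)\to(-\kappa,-\zeta)$. Integrating (3.9) in $s$, we obtain:

**Theorem 3.** *In the electric frame, $\mathcal F_f-\mathcal F_{SW}$ is holomorphic in $(a,s,q)$ near $q=0$, for every $a$ off the walls and every finite $s$. Each instanton coefficient is an entire function of the times, and the instanton series has a nonzero radius of convergence.*

Equation (5.1) also computes the coefficients recursively. Put $v_\pm=J^{-1}e_\pm$. To first order in $\kappa$,

$$
y_1=\kappa\,e^{(1-\sigma)f''(a)}v_+,\qquad y_{-1}=\kappa\,e^{\sigma f''(a)}v_- .
$$

The term of order $q$ in $U_\alpha$ is $\int_0^1(y_1,f_\alpha''y_{-1})\,d\sigma$. By Duhamel's formula it equals $q\,\partial_{s_\alpha}(v_+,e^{f''}v_-)$. Therefore

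$$
2\pi i\,(\mathcal F_f-\mathcal F_{SW})=f(a)+q\,\big(v_+,(e^{f''(a)}-1)\,v_-\big)+O(q^2). \tag{5.2}
$$

This can be compared with two known results. Let $\chi(X)=\prod_i(X-a_i)$ and $a_{ij}=a_i-a_j$. For unitary groups, $v_\pm$ has components $1/\chi'(a_i)$.

First, equation (5.1) also makes sense for $U(N)$. If $f=\sum_i\phi(x_i)$, the flow (3.1) splits into Hopf equations, which are solved by the regluing $z\to ze^{\phi''(x)}$. The full one-instanton term is then $q\sum_ie^{\phi''(a_i)}/\chi'(a_i)^2$. This is the one-box term of the sum over partitions in [14].

Second, for $SU(3)$ and $f=\frac13\sum x_i^3$, equation (5.2) gives at order $q$

$$
T(f,f)=2q\sum_i\frac{a_i^2}{\chi'(a_i)^2}=q\,\frac{\big(\sum_ia_i^2\big)^2}{\prod_{i<j}a_{ij}^2}.
$$

The theta function formula of [7,10] gives $q\sum_{i<j}a_k^2/(a_{ij}^2a_{ik}a_{jk})$, where $k$ is the remaining index. This is the same function.

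For simply-laced groups we can write the contact terms to all instanton orders. Taylor expansion of (2.1) in the direction of $p_r$ gives

$$
\langle F(P^0)\rangle=\mathcal AF(u),\qquad \mathcal A=\sum_{m\ge0}\frac{q^m}{(m!)^2}\,\partial_r^{2m},
$$

as in the weak coupling expansions of the periods in [20,22]. Then (3.12) becomes

$$
a=\mathcal A\,x(u),\qquad T(p_k,p_l)=-\frac12\,\frac{\partial u_l}{\partial a^I}\sum_{m\ge1}\frac{m\,q^m}{(m!)^2}\,\partial_r^{2m}(\nabla p_k)^I . \tag{5.3}
$$

The only input needed here is the set of invariant polynomials of $G$.

## 6. Conclusions and Outlook

We have attached a slow time to every Casimir of every simple group. The resulting prepotential has the right classical limit, obeys exact RG equations and has a convergent instanton expansion. This solves the problems raised in [10] concerning general gauge groups and general Casimirs, and it extends the all-orders solution of [14] beyond unitary groups and single traces. Soft supersymmetry breaking by spurions only requires derivatives up to second order in the times [9], so (3.11) also supplies the corresponding couplings for any gauge group.

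The link with the gauge theory rests, as in [5,7,10], on the physical constraints of section 2.2. Given these constraints, Theorem 2 shows that any definition of the deformed theory leads to one of the prepotentials $\mathcal F_f$. We have not derived the constraints from instanton counting for a general group. Such a derivation would also determine which corrections to $f$, beyond the range (4.1), are selected by a given regularization of small instantons.

The proof of (3.8) uses little about the punctures beyond the holomorphy of the allowed variations. It should therefore extend to other boundary conditions, and in particular to theories with matter. It would also be interesting to construct the blowup function at nonzero slow times, where the fast and slow times of the hierarchy would appear together.
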